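\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{exm}[df]{Example}
\theoremstyle{plain}
\newtheorem{pro}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{theo}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\begin{center}
{\Large \bf Order isomorphisms and noncommutative $L^p$-spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

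{\small \textbf{Abstract:}
We determine all order isomorphisms between the positive cones (or the self-adjoint parts) of $L^p(\M)$ and $L^q(\N)$, where $\M$ and $\N$ are arbitrary von Neumann algebras and $0<p,q<\infty$. Neither linearity nor continuity is assumed. Outside the abelian direct summand, such a map is composed of a Jordan *-isomorphism, a congruence, and a translation, and $p=q$ unless that part of the algebra is finite-dimensional. This answers questions of Mori about preduals and about intervals in noncommutative $L^p$-spaces. Among all cones whose order intervals are sets of effects of von Neumann algebras, we also characterize those on which every order isomorphism is linear.
}

\section{Introduction}

A von Neumann algebra $\M$ gives rise to a scale of ordered vector spaces $L^p(\M)$. It contains the predual for $p=1$, the standard Hilbert space with its natural cone for $p=2$, and the algebra itself for $p=\infty$. By classical results of Kadison \cite{Ka52} and Connes \cite{Co74}, the linear and order structures of any of these three spaces together determine $\M$ up to a Jordan *-isomorphism.

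One may ask how much is determined by the order alone. An {\it order isomorphism} is a bijection $\f$ between posets such that $h\leq k$ is equivalent to $\f(h)\leq\f(k)$. In the abelian case these maps can be far from linear, and they do not even detect the exponent, as the map $h\mapsto h^{p/q}$ shows. The noncommutative case is different. Moln\'ar \cite{Mol01} proved that order automorphisms of the self-adjoint part of $B(H)$ are affine if $\dim H\geq2$, and \v{S}emrl \cite{Se17} treated all operator intervals in $B(H)$. Mori \cite{Mo19} extended these theorems to von Neumann algebras. In \cite[Section~5]{Mo19}, he raised the corresponding problem for self-adjoint parts of preduals. More generally, he asked for the form of an order isomorphism between an interval in a noncommutative $L^p$-space and an interval in a noncommutative $L^q$-space.

Subsequent work has dealt with algebras of bounded elements. Van Imhoff and Roelands \cite{IR20} considered JB-algebras, El Khatiri \cite{EK26} described order isomorphisms between self-adjoint parts of $C$*-algebras, and Hatori and Oi \cite{HO26} studied positively homogeneous order isomorphisms of cones in nonunital $C$*-algebras. There is also a linearity theorem for abstract cones, due to Lemmens, van Gaans, and van Imhoff \cite{LGI21} and extending that of Noll and Sch\"affer \cite{NS78}. It requires sufficiently many extreme rays. Hence it applies to Schatten classes, but not to $L^p$-spaces over algebras of Type II or III. As far as we know, Mori's questions have remained open.

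Here we answer them for all von Neumann algebras and all exponents. Suppose that $\M$ is infinite-dimensional and has no abelian direct summand. We show that an order isomorphism $\f$ from $L^p(\M)_+$ onto $L^q(\N)_+$ can exist only if $p=q$, and that
$$
\f(h)=xJ_p(h)x,
$$
where $x\in\N$ is positive and invertible and $J_p$ is induced by a Jordan *-isomorphism $J:\M\to\N$. For self-adjoint parts one has to add a constant. An abelian summand always splits off, and on it $\f$ is given by a pointwise function calculus. It follows that the poset $L^p(\M)_+$ determines every von Neumann algebra $\M$ up to a Jordan *-isomorphism. This is an order-theoretic counterpart of Sherman's theorem on isometries \cite{Sh05}.

Our method comes from Bohata's work on the spectral order \cite{Bo19}. He recognizes central elements by a lattice identity, which shows that isomorphisms between factors preserve scalars \cite[Proposition~3.8]{Bo19}. He then rescales longer and longer intervals to the set of effects, where isomorphisms are known, and reaches self-adjoint operators by translations \cite[Theorems~4.5 and~4.7]{Bo19}. The cone $L^p(\M)_+$ is in general not a lattice and has no unit, so two changes are needed. We recognize the abelian part by the mere existence of suprema, and we let each positive element $g$ serve as a unit in turn. The rescaling itself then shows that multiples of $g$ are mapped to multiples of $\f(g)$. This step is analogous to the proof that an operator monotone function on a half-line is concave \cite{HP82}.

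The argument uses only the fact that order intervals are sets of effects of von Neumann algebras. We therefore carry it out for all cones with this property and obtain a necessary and sufficient condition for automatic linearity. It covers symmetric operator spaces and cones of completely positive maps as well. The explicit form of the isomorphisms between $L^p$-spaces is derived in the final section.

\section{Preliminaries}

Throughout, $\M$ and $\N$ are von Neumann algebras. We write $\M_{sa}$ for the self-adjoint part of $\M$ and $\E(\M)=\{a\in\M\mid 0\leq a\leq\unit\}$ for its set of effects. There is a unique decomposition $\M=\M^{\ab}\oplus\M^{\nc}$ in which $\M^{\ab}$ is abelian and $\M^{\nc}$ has no (nonzero) abelian direct summand. The corresponding components of an operator $h$ are denoted by $h^{\ab}$ and $h^{\nc}$. A {\it Jordan *-isomorphism} is a linear bijection preserving adjoints and squares. Between von Neumann algebras, it is a direct sum of a *-isomorphism and a *-antiisomorphism \cite{Ka51b}.

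\begin{theo}[{\cite[Corollary~5]{Ka52}}]\label{Kadison}
A linear order isomorphism from $\M_{sa}$ onto $\N_{sa}$ which preserves the unit extends to a Jordan *-isomorphism.
\end{theo}

An arbitrary linear order isomorphism from $\M_{sa}$ onto $\N_{sa}$ sends $\unit$ to an order unit. It is therefore of the form $a\mapsto xJ(a)x$ with $x$ positive and invertible.

Let $LS(\M)$ be the ordered *-algebra of locally measurable operators affiliated with $\M$ \cite{Ye73}. Its positive elements have square roots, the maps $y\mapsto cyc^*$ preserve the order, and the interval $[0,\unit]$ in $LS(\M)$ equals $\E(\M)$. If $y\leq z$ and $y$ is positive and invertible, then $y^{-1/2}zy^{-1/2}\geq\unit$, and so $z$ is invertible with $z^{-1}\leq y^{-1}$. We need the following results of Mori.

\begin{theo}[{\cite[Theorem~1.4 and Lemma~2.2]{Mo19}}]\label{Mori}
Let $\M$ have no abelian direct summand and let $\psi:\E(\M)\to\E(\N)$ be an order isomorphism. Put $b=\psi(\frac12\unit)$.
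\begin{enumerate}
\item The algebras $\M$ and $\N$ are Jordan *-isomorphic, and both $b$ and $\unit-b$ are invertible in $LS(\N)$.
\item If $b=\frac12\unit$, then $\psi$ extends to a Jordan *-isomorphism.
\end{enumerate}
\end{theo}

For $0<p<\infty$, let $L^p(\M)$ be the Haagerup $L^p$-space. It is an $\M$-bimodule of measurable operators affiliated with the continuous core of $\M$. We identify $L^1(\M)$ with the predual $\M_*$ and put $L^\infty(\M)=\M$. Exponents are finite unless stated otherwise. The map $h\mapsto h^p$ is a bijection of $L^p(\M)_+$ onto $L^1(\M)_+$, and $\norm{h}_p^p=\norm{h^p}_1$. The facts below are standard; see \cite{Te81} for the general theory, \cite{FK86} for the inequalities, \cite{Sc86} for (L4), and \cite{JX03} for (L5).

\begin{itemize}
\item[(L1)] The function $\norm{\cdot}_p^{\min\{p,1\}}$ is subadditive, $L^p(\M)$ is complete, and $L^p(\M)_+$ is closed. The positive and negative parts of $y\in L^p(\M)_{sa}$ lie in $L^p(\M)$ and satisfy $\norm{y^\pm}_p\leq\norm{y}_p$. If $y\in L^{2p}(\M)$, then $\norm{y^*y}_p=\norm{yy^*}_p$.
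\item[(L2)] Let $h,k\in L^p(\M)_+$. Then $\norm{h}_p\leq\norm{h+k}_p$. If $hk=0$, then $\norm{h+k}_p^p=\norm{h}_p^p+\norm{k}_p^p$. If $p\geq1$, then always $\norm{h+k}_p^p\geq\norm{h}_p^p+\norm{k}_p^p$.
\item[(L3)] The supports $s(h)$ of elements $h\in L^p(\M)_+$ are exactly the $\sigma$-finite projections of $\M$. The center of $\M$ commutes with $L^p(\M)$. For a projection $e\in\M$, one has $L^p(e\M e)=eL^p(\M)e$.
\item[(L4)] If $0\leq h\leq g$ in $L^p(\M)$, then $h^{1/2}=cg^{1/2}$ for a contraction $c\in s(g)\M s(g)$. The same is true in $LS(\M)$.
\item[(L5)] If $g\in L^p(\M)_+$, then $g^{1/2}\M g^{1/2}$ is dense in $s(g)L^p(\M)s(g)$.
\end{itemize}

\begin{lem}\label{bounded}
Let $0<p,q\leq\infty$. Every positive linear map $T:L^p(\M)_{sa}\to L^q(\N)_{sa}$ is bounded.
\end{lem}
\begin{proof}
Otherwise (L1) provides positive elements $h_n$ with $\norm{h_n}_p\leq2^{-n}$ and $\norm{Th_n}_q\geq n$. Their sum $h$ majorizes each $h_n$. Thus $\norm{Th}_q\geq n$ for all $n$, which is impossible.
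\end{proof}

We now introduce the maps that occur in our description.

\begin{exm}\label{Theta}
Let $J:\M\to\N$ be a Jordan *-isomorphism. Put $J_1(\rho)=\rho\circ J^{-1}$ for $\rho\in\M_*$ and
$$
J_p(h)=J_1(h^p)^{1/p},\qquad h\in L^p(\M)_+.
$$
The multiplicative and antimultiplicative parts of $J$ extend to the continuous cores and their measurable operators (see \cite{Sh05,Wa96}). Consequently, $J_p$ extends to an isometric linear order isomorphism from $L^p(\M)_{sa}$ onto $L^p(\N)_{sa}$, and
\begin{equation}\label{triple}
J_p(g^{1/2}ag^{1/2})=J_p(g)^{1/2}J(a)J_p(g)^{1/2}
\end{equation}
for $g\in L^p(\M)_+$ and $a\in\M_{sa}$. If $x\in\N$ is positive and invertible, we call $(x,J)$ a {\it Jordan pair} from $\M$ to $\N$. For each $p$, it defines a linear order isomorphism
$$
\Theta^p_{x,J}(h)=xJ_p(h)x.
$$

A Jordan pair can be restricted to a corner $e\M e$. Write the polar decomposition of $xJ(e)$ as $xJ(e)=x'v$, where $x'=(xJ(e)x)^{1/2}$ and $v^*v=J(e)$. Put $e'=vv^*$ and $J'(a)=vJ(a)v^*$ for $a\in e\M e$. Since $J(e)x^2J(e)$ is invertible in $J(e)\N J(e)$, the element $x'$ is invertible in $e'\N e'$. Thus $(x',J')$ is a Jordan pair from $e\M e$ to $e'\N e'$, called the {\it restriction} of $(x,J)$ to $e$. The definition of $J'_p$ gives $J'_p(h)=vJ_p(h)v^*$, and so
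\begin{equation}\label{restriction}
\Theta^p_{x,J}(h)=\Theta^p_{x',J'}(h),\qquad h\in L^p(e\M e)_{sa}.
\end{equation}
Note that $(x',J')$ does not depend on $p$.
\end{exm}

\begin{exm}\label{superposition}
Let $\M$ be abelian. Then $\M=L^\infty(\Omega,\mu)$, where $(\Omega,\mu)$ is a direct sum of finite measure spaces, and we identify $L^p(\M)$ with $L^p(\Omega,\mu)$. Let $I$ be $[0,\infty)$ or $\rr$. Consider a function $f:\Omega\times I\to I$ which is measurable in the first variable and is an increasing bijection of $I$ in the second. Put
$$
\Phi_f(h)(\omega)=f(\omega,h(\omega)).
$$
We say that $f$ is {\it admissible} for $(p,q)$ if $\Phi_f$ maps the $I$-valued elements of $L^p(\M)$ onto the $I$-valued elements of $L^q(\M)$. In that case $\Phi_f$ is an order isomorphism. For instance, $f(\omega,t)=\operatorname{sgn}(t)|t|^{p/q}$ is admissible.
\end{exm}

An order isomorphism $\f:L^p(\M)_+\to L^q(\N)_+$ (or $\f:L^p(\M)_{sa}\to L^q(\N)_{sa}$) will be called {\it canonical} if the following two conditions hold.
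\begin{enumerate}
\item Either $p=q$ or $\M^{\nc}$ is finite-dimensional. In the latter case we identify both $L^p(\M^{\nc})$ and $L^q(\M^{\nc})$ with $\M^{\nc}$ by means of a fixed faithful trace.
\item There are a Jordan *-isomorphism $J:\M\to\N$, a positive invertible element $x$ of $\N^{\nc}$, an admissible function $f$ for $\M^{\ab}$, and $b\in L^q(\N^{\nc})_{sa}$ such that
$$
\f(h)=J_q(\Phi_f(h^{\ab}))+xJ_q(h^{\nc})x+b
$$
for all $h$. In the case of positive cones, $b=0$.
\end{enumerate}
Clearly, every map given by this formula is an order isomorphism.

\section{Order on von Neumann cones}

Let $C$ be a convex cone with $C\cap(-C)=\{0\}$, and let $V=C-C$ be ordered by $C$. For $g\in C$, put
$$
V_g=\{y\in V\mid -\la g\leq y\leq\la g\mbox{ for some }\la>0\}.
$$
We call $C$ a {\it von Neumann cone} if, for each $g\in C$, there are a von Neumann algebra $\M_g$ and a linear order isomorphism $\iota_g:(\M_g)_{sa}\to V_g$ with $\iota_g(\unit)=g$. Then $\iota_g$ maps $\E(\M_g)$ onto $[0,g]$. By Theorem~\ref{Kadison}, the pair $(\M_g,\iota_g)$ is unique up to a Jordan *-isomorphism. Hence the decomposition of $\M_g$ induces a well-defined decomposition $V_g=V_g^{\ab}\oplus V_g^{\nc}$.

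\begin{exm}\label{cones}
The following are von Neumann cones.
\begin{enumerate}
\item The cone $L^p(\M)_+$. Take $\M_g=s(g)\M s(g)$ and $\iota_g(a)=g^{1/2}ag^{1/2}$. The map $\iota_g$ is onto $V_g$ by (L4). As $g^{1/2}$ has range projection $s(g)$, we have $\iota_g(a)\geq0$ only if $a\geq0$.
\item The positive part of any $\M$-subbimodule of $LS(\M)$. By (L4), this cone is hereditary in $LS(\M)_+$, and the same $\M_g$ and $\iota_g$ can be used. This includes all symmetric spaces of measurable operators and all two-sided ideals of $\M$.
\item The cone $CP(A,H)$ of completely positive maps from a unital $C$*-algebra $A$ into $B(H)$. By Arveson's Radon--Nikodym theorem \cite[Theorem~1.4.2]{Ar69}, one can take for $\M_g$ the commutant of the minimal Stinespring representation of $g$.
\end{enumerate}
\end{exm}

An element $h$ of a poset $P$ will be called a {\it lattice element} if the supremum $h'\vee k$ exists in $P$ for all $h',k\in P$ with $h'\leq h$. The set of lattice elements is denoted by $\Lat(P)$. It is preserved by order isomorphisms and plays the role that distributive elements have in \cite{Bo19}.

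\begin{lem}\label{nilpotent}
If $e\in\M^{\nc}$ is a nonzero projection, then there is a nonzero partial isometry $v\in\M$ with $v^*v\leq e$ and $v^2=0$.
\end{lem}
\begin{proof}
Some projection $e'\leq e$ is not central, since otherwise $\M e$ would be an abelian direct summand. Take for $v$ the partial isometry in the polar decomposition of a nonzero element of $(\unit-e')\M e'$.
\end{proof}

The matrix argument in the next proof is the one behind Kadison's antilattice theorem \cite{Ka51a}.

\begin{pro}\label{lattice effects}
We have $\Lat(\E(\M))=\E(\M^{\ab})$.
\end{pro}
\begin{proof}
The poset $\E(\M)$ is the product of the lattice $\E(\M^{\ab})$ and the poset $\E(\M^{\nc})$. Therefore $\E(\M^{\ab})\subseteq\Lat(\E(\M))$.

Let $a\in\E(\M)$ satisfy $a^{\nc}\neq0$. Choose $\ep\in(0,\frac14]$ and a nonzero projection $e\in\M^{\nc}$ with $\ep e\leq a$. Let $v$ be as in Lemma~\ref{nilpotent}. The projections $e_1=v^*v$ and $e_2=vv^*$ are orthogonal, and $\ep e_1\leq a$. Suppose that $b=\ep e_1\vee\ep e_2$ exists in $\E(\M)$. Then $\ep(e_1+e_2)-b$ is positive and lies below both $\ep e_1$ and $\ep e_2$. Hence $b=\ep(e_1+e_2)$. In the copy of $M_2(\mathbb{C})$ generated by $v$, the effect
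$$
\ep\begin{pmatrix}2&\sqrt2\\ \sqrt2&2\end{pmatrix}
$$
majorizes $\ep e_1$ and $\ep e_2$ but not $b$. This contradiction shows that $a$ is not a lattice element.
\end{proof}

\begin{pro}\label{lattice cones}
For an element $h$ of a von Neumann cone $C$, the following are equivalent:
\begin{enumerate}
\item $h\in\Lat(C)$.
\item $h\in V_g^{\ab}$ for every $g\geq h$.
\item There is $g_0\geq h$ such that $h\in V_g^{\ab}$ for every $g\geq g_0$.
\end{enumerate}
In particular, $\Lat(C)$ is closed under addition.
\end{pro}
\begin{proof}
A supremum in $C$ of two elements of $[0,g]$ is also their supremum in $[0,g]$. So (i) implies (ii) by Proposition~\ref{lattice effects}, and (ii) trivially implies (iii).

Assume (iii). Then $h\in\Lat([0,g])$ for all $g\geq g_0$. Given $h'\in[0,h]$ and $k\in C$, let $m$ be their supremum in $[0,g_0+k]$. If $l\in C$ is any upper bound of $h'$ and $k$, let $m'$ be their supremum in $[0,g_0+k+l]$. Then $m'\leq g_0+k$, and so $m\leq m'\leq l$. Thus $m=h'\vee k$ in $C$.
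\end{proof}

\begin{pro}\label{lattice examples}
If $C$ is one of the cones in Example~\ref{cones}(i) or (ii), then $\Lat(C)=\{h\in C\mid h^{\nc}=0\}$. If $C=CP(A,H)$ and $\dim H\geq2$, then $\Lat(C)=\{0\}$.
\end{pro}
\begin{proof}
We start with the first assertion. If $h^{\nc}=0$ and $g\geq h$, then $\iota_g^{-1}(h)$ lies in $\M^{\ab}s(g)\subseteq\M_g^{\ab}$. Hence $h\in\Lat(C)$ by Proposition~\ref{lattice cones}.

Let $h^{\nc}\neq0$. Apply Lemma~\ref{nilpotent} to $e=s(h^{\nc})$ and put $g=h+vhv^*$. Since $s(vhv^*)=vv^*$, we have $v\in\M_g$. The unit $z$ of $\M_g^{\ab}$ is the product of $s(g)$ and a central projection of $\M$, so it commutes with $g$. If $h$ belonged to $V_g^{\ab}$, we would get $zh=h$ and $v^*v\leq s(h)\leq z$. Then $v$ would be a nonzero nilpotent element of $\M_g^{\ab}$, which is impossible. Thus $h\notin\Lat(C)$.

Now suppose that $h$ is a nonzero lattice element of $C=CP(A,H)$. Put $h_u=u^*h(\cdot)u$ for $u\in B(H)$. If $u$ is invertible, then $h_u$ is the image of $h$ under an order automorphism, and so $h_u\in\Lat(C)$. An arbitrary $u$ is a sum of two invertible operators $u_1,u_2$, and $h_u\leq2h_{u_1}+2h_{u_2}$. Hence $h_u\in\Lat(C)$ for all $u$. Choose $\xi\in H$ such that $\rho=\langle h(\cdot)\xi,\xi\rangle\neq0$. Using two rank-one operators with range $\mathbb{C}\xi$, we see that $g=\rho(\cdot)e$ belongs to $\Lat(C)$ for a projection $e$ of rank two. By Proposition~\ref{lattice cones}, $\M_g$ is abelian. But $\M_g=\pi_\rho(A)'\otimes M_2(\mathbb{C})$, a contradiction.
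\end{proof}

\begin{cor}\label{splitting}
Let $\f$ be an order isomorphism from $\E(\M)$ onto $\E(\N)$, or from $L^p(\M)_+$ onto $L^q(\N)_+$. Then $\f(h^{\ab})=\f(h)^{\ab}$ and $\f(h^{\nc})=\f(h)^{\nc}$ for all $h$.
\end{cor}
\begin{proof}
By Propositions~\ref{lattice effects} and~\ref{lattice examples}, $h^{\ab}$ is the greatest lattice element below $h$. Likewise, $h^{\nc}$ is the greatest element below $h$ which majorizes no nonzero lattice element.
\end{proof}

\section{Order isomorphisms of von Neumann cones}

In this section, $C$ and $D$ are von Neumann cones. We write $W$, $W_k$, and $\N_k$ for the objects attached to $D$ in the way that $V$, $V_g$, and $\M_g$ are attached to $C$.

Order isomorphisms between sets of effects need not be affine. On scalars, however, they satisfy an estimate whose constant depends neither on the map nor on the algebras. The fractional linear automorphisms used to prove it are those of \v{S}emrl \cite{Se17} and Mori \cite{Mo19}.

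\begin{lem}\label{estimate}
Let $\M$ have no abelian direct summand and let $\psi:\E(\M)\to\E(\N)$ be an order isomorphism. If $0<s\leq t<1$, then
$$
\psi(t\unit)\leq\frac{t(1-s)}{s(1-t)}\,\psi(s\unit).
$$
\end{lem}
\begin{proof}
For a positive invertible element $c\in LS(\N)$, define
$$
\theta_c(a)=(\unit+c^{-1})^{1/2}\left(\unit-(\unit+c^{1/2}ac^{1/2})^{-1}\right)(\unit+c^{-1})^{1/2}.
$$
This is a composition of order isomorphisms
$$
[0,\unit]\to[\unit,\unit+c]\to[0,c(\unit+c)^{-1}]\to[0,\unit]
$$
between intervals in $LS(\N)$, so it is an order automorphism of $\E(\N)$. If $a$ is a function of $c$, then $\theta_c(a)=(\unit+c)a(\unit+ca)^{-1}$.

Let $b=\psi(\frac12\unit)$. By Theorem~\ref{Mori}(i), we may take $c=b(\unit-b)^{-1}$. Put $\theta=\theta_c\circ\theta_{c^{-1}}^{-1}$. For $0<t<1$, the effect $a_t=tc(c+(1-t)\unit)^{-1}$ satisfies $\theta_{c^{-1}}(a_t)=t\unit$. Hence
$$
\theta(t\unit)=\theta_c(a_t)=tc((1-t)\unit+tc)^{-1}=tb\,d_t^{-1},
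$$
where $d_t=(1-t)(\unit-b)+tb$. In particular, $\theta(\frac12\unit)=b$. By Theorem~\ref{Mori}(ii), $\theta^{-1}\circ\psi$ extends to a Jordan *-isomorphism and therefore fixes scalars. Thus $\psi(t\unit)=tb\,d_t^{-1}$. The assertion follows because $d_s\leq\frac{1-s}{1-t}d_t$ and all these operators commute.
\end{proof}

Next we apply Bohata's rescaling, with $g$ in the place of the unit.

\begin{pro}\label{rescaling}
Let $\f:C\to D$ be an order isomorphism and let $g\in C$. If $\M_g$ has no abelian direct summand, then $\f$ agrees on $[0,g]$ with a linear map.
\end{pro}
\begin{proof}
We may assume that $g\neq0$. For each $\la\geq1$, the formula
$$
\psi_\la(a)=\iota_{\f(\la g)}^{-1}\bigl(\f(\la\,\iota_g(a))\bigr)
$$
defines an order isomorphism from $\E(\M_g)$ onto $\E(\N_{\f(\la g)})$. Let $\la>1$ and apply Lemma~\ref{estimate} to $\psi_\la$ with $s=\frac1{2\la}$ and $t=\frac1\la$. As $\iota_{\f(\la g)}$ is linear and positive, we get
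$$
\f(g)\leq\frac{2\la-1}{\la-1}\,\f\left(\tfrac12g\right).
$$
Both sides lie in $W_{\f(g)}$, where the inequality reads $\unit\leq\frac{2\la-1}{\la-1}\psi_1(\frac12\unit)$. Letting $\la\to\infty$ gives $\psi_1(\frac12\unit)\geq\frac12\unit$.

By Theorem~\ref{Mori}(i), $\N_{\f(g)}$ has no abelian direct summand either. The same argument for $\f^{-1}$ and $\f(g)$ therefore gives $\psi_1^{-1}(\frac12\unit)\geq\frac12\unit$. Hence $\psi_1(\frac12\unit)=\frac12\unit$, and $\psi_1$ extends to a linear map by Theorem~\ref{Mori}(ii).
\end{proof}

A map between cones is called {\it linear} if it is additive and positively homogeneous. A linear order isomorphism from $C$ onto $D$ extends uniquely to one from $V$ onto $W$.

\begin{theo}\label{linearity}
For a von Neumann cone $C$, the following are equivalent:
\begin{enumerate}
\item $\Lat(C)=\{0\}$.
\item Every order isomorphism from $C$ onto a von Neumann cone is linear.
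\item Every order automorphism of $C$ is linear.
\end{enumerate}
\end{theo}
\begin{proof}
$(i)\Rightarrow(ii)$. Let $\f:C\to D$ be an order isomorphism. Then $\Lat(D)=\{0\}$. Fix $h,k\in C$ and put
$$
l_0=\f(h+k),\qquad d=\f(h+k)-\f(h)-\f(k).
$$
Note that $-l_0\leq d\leq l_0$. Take $l\geq l_0$, put $g=\f^{-1}(l)$, and decompose elements of $[0,g]$ according to $V_g=V_g^{\ab}\oplus V_g^{\nc}$. By Corollary~\ref{splitting}, the component of $d$ in $W_l^{\nc}$ is
$$
\f(h^{\nc}+k^{\nc})-\f(h^{\nc})-\f(k^{\nc}).
$$
The algebra attached to $g^{\nc}$ is $\M_g^{\nc}$, so this component vanishes by Proposition~\ref{rescaling}. Thus $d\in W_l^{\ab}$ for every $l\geq l_0$.

It follows that $d$ and $0$ have a supremum $m_l$ in $W_l$, and that $m_l\in W_l^{\ab}$. Since $0\leq m_l\leq m_{l_0}\leq l_0$, the element $m_l$ lies in $W_{l_0}$ and hence equals $m_{l_0}$. Proposition~\ref{lattice cones} now shows that $m_{l_0}\in\Lat(D)$. Therefore $m_{l_0}=0$, that is, $d\leq0$. The same reasoning applies to $-d$, and so $\f$ is additive. In particular, $\f(\la h)=\la\f(h)$ for rational $\la\geq0$. This extends to real $\la\geq 0$ because $\f$ is monotone and $W_{\f(h)}$ is Archimedean.

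$(ii)\Rightarrow(iii)$ is trivial.

$(iii)\Rightarrow(i)$. Given $h\in\Lat(C)$, define $\f(k)=2k+h-h\vee k$ for $k\in C$. Let $g\geq h$ and represent $V_g^{\ab}$ as the space of continuous real functions on a compact space. On $C\cap V_g$, the map $\f$ fixes the component in $V_g^{\nc}$. On the other component it acts at a point $\omega$ by $t\mapsto t+\min\{t,h(\omega)\}$. This is an increasing bijection of $[0,\infty)$ with inverse $t\mapsto t-\min\{t/2,h(\omega)\}$. So $\f$ is an order automorphism of $C\cap V_g$ for every $g\geq h$, and hence of $C$. Since $\f(h)=2h$ and $\f(2h)=3h$, it is linear only if $h=0$.
\end{proof}

A nonempty set $U\subseteq V$ is an {\it upper set} if $U+C\subseteq U$. We pass from cones to upper sets by translations, as in \cite{Bo19,IR20}.

\begin{theo}\label{upper sets}
Suppose that $\Lat(C)=\{0\}$. Let $\f$ be an order isomorphism from an upper set $U\subseteq V$ onto an upper set in $W$. Then there are a linear order isomorphism $T:V\to W$ and $b\in W$ such that $\f(y)=Ty+b$ for all $y\in U$.
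\end{theo}
\begin{proof}
For $y\in U$, the map $h\mapsto\f(y+h)-\f(y)$ is an order isomorphism from $C$ onto $D$. By Theorem~\ref{linearity}, it extends to a linear order isomorphism $T_y$. If $z\geq y$ and $h\in C$, then
$$
T_zh=T_y(z-y+h)-T_y(z-y)=T_yh.
$$
Thus $T_z=T_y$ and $\f(z)-T_zz=\f(y)-T_yy$. It remains to observe that any two elements of $U$ have a common upper bound.
\end{proof}

\begin{cor}\label{affine examples}
Let $\M$ have no abelian direct summand and let $\dim H\geq2$. If $C$ is any of the cones in Example~\ref{cones}, then every order isomorphism from an upper set in $V$ onto an upper set in $W$ is the restriction of an affine map.
\end{cor}
\begin{proof}
Combine Proposition~\ref{lattice examples} and Theorem~\ref{upper sets}.
\end{proof}

\section{Order isomorphisms of $L^p$-spaces}

We first determine the linear order isomorphisms. For $p=q=1$ their form follows from Theorem~\ref{Kadison} by duality, and for $p=q=2$ it goes back to Connes \cite{Co74}. We give a proof for all exponents and all algebras.

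\begin{lem}\label{exponents}
Let $0<p<q\leq\infty$. If there is a linear order isomorphism $T:L^p(\M)_{sa}\to L^q(\N)_{sa}$, then $\M$ and $\N$ are finite-dimensional.
\end{lem}
\begin{proof}
By Lemma~\ref{bounded}, $T$ and $T^{-1}$ are bounded. Suppose that one of the algebras is infinite-dimensional. Then so is the other. Hence there are infinite sequences $(h_i)$ in $L^p(\M)_+$ and $(k_i)$ in $L^q(\N)_+$, each consisting of elements of norm one with mutually orthogonal supports. If $p\geq1$, then (L2) gives
$$
\norm{T}^{-1}n^{1/p}\leq\Bigl\|\sum_{i=1}^nT^{-1}k_i\Bigr\|_p\leq\norm{T^{-1}}n^{1/q}.
$$
If $p<1$, then (L1) and (L2) give
$$
\norm{T^{-1}}^{-1}n^{1/p}\leq\Bigl\|\sum_{i=1}^nTh_i\Bigr\|_q\leq\norm{T}n^{1/\min\{q,1\}}.
$$
In both cases we reach a contradiction for large $n$.
\end{proof}

\begin{lem}\label{uniqueness}
A Jordan pair $(x,J)$ is uniquely determined by $\Theta^p_{x,J}$ for any single $p$.
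\end{lem}
\begin{proof}
Let $\Theta^p_{x,J}=\Theta^p_{y,K}$ and put $z=y^{-1}x$. The map $k\mapsto zkz^*$ equals the isometry $K_p\circ J_p^{-1}$. By (L1),
$$
\|k^{1/2}z^*zk^{1/2}\|_p=\norm{k}_p,\qquad k\in L^p(\N)_+.
$$
Let $0<\ep<1$. If $s(k)$ lies under the spectral projection of $z^*z$ for $[1+\ep,\infty)$, then $k^{1/2}z^*zk^{1/2}\geq(1+\ep)k$, which forces $k=0$. So this projection is zero. Similarly, the spectral projection for $[0,1-\ep]$ is zero. Hence $z^*z=\unit$, that is, $x^2=y^2$. Therefore $x=y$ and $J_p=K_p$. This yields $J_1=K_1$ and $J=K$.
\end{proof}

The first half of the next proof amounts to a special case of the description of module maps by Junge and Sherman \cite{JS05}; we argue directly. The second half removes $\sigma$-finiteness by changing the exponent to $1$.

\begin{pro}\label{linear form}
Every linear order isomorphism $T:L^p(\M)_{sa}\to L^p(\N)_{sa}$ equals $\Theta^p_{x,J}$ for a unique Jordan pair $(x,J)$.
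\end{pro}
\begin{proof}
Uniqueness is Lemma~\ref{uniqueness}. By Lemma~\ref{bounded}, $T$ is a homeomorphism. For $g\in L^p(\M)_+$, it maps $V_g$ onto $W_{Tg}$. Taking closures and using (L5), we obtain
\begin{equation}\label{corners}
T\bigl(s(g)L^p(\M)_{sa}s(g)\bigr)=s(Tg)L^p(\N)_{sa}s(Tg).
\end{equation}

Assume first that $\M$ is $\sigma$-finite. Choose $g$ with $s(g)=\unit$ and put $k=Tg$. Then $s(k)=\unit$ by \eqref{corners}. By Theorem~\ref{Kadison}, $\iota_k^{-1}\circ T\circ\iota_g$ extends to a Jordan *-isomorphism $K:\M\to\N$. Put $l=K_p(g)$ and $R=T\circ K_p^{-1}$. Then $s(l)=\unit$, and \eqref{triple} gives
$$
R(l^{1/2}al^{1/2})=k^{1/2}ak^{1/2},\qquad a\in\N_{sa}.
$$
Let $\la>\norm{R}$ and let $e\in\N$ be the support of $(k-\la l)^+$. Then $eke\geq\la ele$, and so
$$
\la\norm{ele}_p\leq\norm{eke}_p=\|k^{1/2}ek^{1/2}\|_p\leq\norm{R}\|l^{1/2}el^{1/2}\|_p=\norm{R}\norm{ele}_p.
$$
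Hence $ele=0$ and $e=0$, which means that $k\leq\la l$. In the same way, $l$ is majorized by a multiple of $k$. By (L4), there are $c,c'\in\N$ with $k^{1/2}=cl^{1/2}$ and $l^{1/2}=c'k^{1/2}$. Both supports being $\unit$, we have $c'=c^{-1}$. Thus $R(y)=cyc^*$ on $W_l$, and everywhere by (L5). Write $c=xu$ with $x$ positive and $u$ unitary, and put $J=uK(\cdot)u^*$. Then $T=\Theta^p_{x,J}$.

Now let $\M$ be arbitrary and let $e\in\M$ be a $\sigma$-finite projection. By \eqref{corners} and the first part, $T$ is given on $L^p(e\M e)_{sa}$ by a unique Jordan pair $P_e$ from $e\M e$ to a $\sigma$-finite corner of $\N$. Every $\sigma$-finite corner of $\N$ occurs in this way. If $e'\leq e$, then \eqref{restriction} and Lemma~\ref{uniqueness} show that $P_{e'}$ is the restriction of $P_e$ to $e'$. Using \eqref{restriction} with exponent $1$, we see that $\Theta^1_{P_e}$ extends $\Theta^1_{P_{e'}}$. The $\sigma$-finite projections are directed upwards, and the corresponding corners cover the predual. Hence the maps $\Theta^1_{P_e}$ combine to a linear order isomorphism
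$$
S:L^1(\M)_{sa}\to L^1(\N)_{sa}.
$$
By Lemma~\ref{bounded}, the adjoint of $S^{-1}$ is a linear order isomorphism from $\M_{sa}$ onto $\N_{sa}$. So it has the form $a\mapsto x^{-1}J(a)x^{-1}$ for a Jordan pair $(x,J)$. Equivalently, $S=\Theta^1_{x,J}$. By \eqref{restriction} and Lemma~\ref{uniqueness} with exponent $1$, the restriction of $(x,J)$ to each $\sigma$-finite projection $e$ is $P_e$. Therefore $\Theta^p_{x,J}$ agrees with $T$ on each $L^p(e\M e)_{sa}$, and these spaces cover $L^p(\M)_{sa}$.
\end{proof}

The abelian case follows the pattern familiar from lattices of continuous functions (see, for example, \cite{CS08}).

\begin{lem}\label{abelian}
If $\M$ and $\N$ are abelian, then all order isomorphisms from $L^p(\M)_+$ onto $L^q(\N)_+$ and from $L^p(\M)_{sa}$ onto $L^q(\N)_{sa}$ are canonical.
\end{lem}
\begin{proof}
Let $\f$ be an order isomorphism of the cones. The sets $eL^p(\M)_+$, where $e$ is a projection, are exactly the sets
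$$
\{h\in L^p(\M)_+\mid h\wedge k=0\mbox{ for all }k\in S\},\qquad S\subseteq L^p(\M)_+.
$$
Thus $\f$ induces an isomorphism between the Boolean algebras of projections. It extends to a *-isomorphism $J$ satisfying $\f(eL^p(\M)_+)=J(e)L^q(\N)_+$. Replacing $\f$ by $J_q^{-1}\circ\f$, we may assume that $\N=\M=L^\infty(\Omega,\mu)$ and that $J$ is the identity. As $eh$ is the greatest element of $eL^p(\M)_+$ below $h$, we have $\f(eh)=e\f(h)$. So we may treat the summands of $\Omega$ separately and assume that $\mu$ is finite. Moreover, $eh\leq ek$ is equivalent to $e\f(h)\leq e\f(k)$. Hence, up to null sets,
\begin{equation}\label{level sets}
\{h<k\}=\{\f(h)<\f(k)\}.
\end{equation}

For rational $r\geq0$, let $f(\cdot,r)$ be a representative of $\f(r\unit)$. By \eqref{level sets}, $r\mapsto f(\omega,r)$ is strictly increasing for almost all $\omega$. Let $0\leq s<t$ be rational. For almost every $\omega$, there is a rational $r$ with $\f^{-1}(s\unit)(\omega)<r<\f^{-1}(t\unit)(\omega)$, and then $s<f(\omega,r)<t$. Consequently, for almost every $\omega$, the function $f(\omega,\cdot)$ has dense range and extends to an increasing bijection of $[0,\infty)$. Put $f(\omega,t)=t$ for the remaining $\omega$. Comparing $h$ with all rational constants in \eqref{level sets}, we obtain $\f(h)=\Phi_f(h)$.

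Now let $\f$ be an order isomorphism of the self-adjoint parts. A translation can be absorbed into $f$, so assume that $\f(0)=0$. Define order isomorphisms of the cones by $\f_+(h)=\f(h)$ and $\f_-(h)=-\f(-h)$. Let $(J^+,f_+)$ and $(J^-,f_-)$ be the data found for them above. Since $\f$ is a lattice isomorphism, $\f(y)^\pm=\f_\pm(y^\pm)$. Thus $\f_+(h)\f_-(k)=0$ whenever $h,k\geq0$ and $hk=0$. This gives $J^+(e)J^-(\unit-e)=0$ for all projections $e$, and so $J^+=J^-$. It remains to put $f(\omega,\pm t)=\pm f_\pm(\omega,t)$ for $t\geq0$.
\end{proof}

\begin{theo}\label{main cones}
Let $\M$ and $\N$ be von Neumann algebras and let $0<p,q<\infty$. Every order isomorphism $\f:L^p(\M)_+\to L^q(\N)_+$ is canonical.
\end{theo}
\begin{proof}
By Corollary~\ref{splitting}, $\f$ is the product of order isomorphisms
$$
L^p(\M^{\ab})_+\to L^q(\N^{\ab})_+\quad\mbox{and}\quad L^p(\M^{\nc})_+\to L^q(\N^{\nc})_+.
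$$
The first is described by Lemma~\ref{abelian}. The second is linear by Proposition~\ref{lattice examples} and Theorem~\ref{linearity}. By Lemma~\ref{exponents}, either $p=q$ or $\M^{\nc}$ is finite-dimensional. In both cases the second map extends to a linear order isomorphism from $L^q(\M^{\nc})_{sa}$ onto $L^q(\N^{\nc})_{sa}$, and Proposition~\ref{linear form} applies. Take for $J$ the direct sum of the two Jordan *-isomorphisms so obtained.
\end{proof}

\begin{theo}\label{main sa}
Let $\M$ and $\N$ be von Neumann algebras and let $0<p,q<\infty$. Every order isomorphism $\f:L^p(\M)_{sa}\to L^q(\N)_{sa}$ is canonical.
\end{theo}
\begin{proof}
Apply Corollary~\ref{splitting} to the order isomorphisms $h\mapsto\f(y+h)-\f(y)$ of the cones. It shows that $\f(y)^{\nc}=\f(z)^{\nc}$ whenever $y\leq z$ and $y^{\nc}=z^{\nc}$. The condition $y\leq z$ can be dropped, because two elements with the same component in $L^p(\M^{\nc})$ have a common upper bound with that component. Thus $\f(y)^{\nc}$ depends only on $y^{\nc}$. Similarly, $\f(y)^{\ab}$ depends only on $y^{\ab}$. So $\f$ is again a product of two order isomorphisms. We conclude as in the previous proof, using Theorem~\ref{upper sets} in place of Theorem~\ref{linearity}.
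\end{proof}

\begin{cor}
Let $\M$ have no abelian direct summand and let $\f$ be an order isomorphism between the self-adjoint parts of $\M_*$ and $\N_*$. Then there is a unique Jordan pair $(x,J)$ such that
$$
\f(\rho)(a)=\rho(J^{-1}(xax))+\f(0)(a)
$$
for all self-adjoint $\rho\in\M_*$ and all $a\in\N$.
\end{cor}
\begin{proof}
Take $p=q=1$ in Theorem~\ref{main sa} and use Lemma~\ref{uniqueness}.
\end{proof}

\begin{cor}
For von Neumann algebras $\M,\N$ and $0<p,q<\infty$, the following are equivalent:
\begin{enumerate}
\item The posets $L^p(\M)_+$ and $L^q(\N)_+$ are isomorphic.
\item The posets $L^p(\M)_{sa}$ and $L^q(\N)_{sa}$ are isomorphic.
\item The algebras $\M$ and $\N$ are Jordan *-isomorphic, and either $p=q$ or $\M$ is the direct sum of an abelian algebra and a finite-dimensional algebra.
\end{enumerate}
\end{cor}
\begin{proof}
Each of (i) and (ii) implies (iii) by Theorems~\ref{main cones} and~\ref{main sa}. If (iii) holds, then canonical order isomorphisms exist by Examples~\ref{Theta} and~\ref{superposition}.
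\end{proof}

We finish with the question about intervals. An {\it interval} in $L^p(\M)$ is a set of one of the four types
$$
L^p(\M)_{sa},\qquad y+L^p(\M)_+,\qquad y-L^p(\M)_+,\qquad [y,y+g],
$$
where $y$ is self-adjoint and $g$ is positive. For $p=\infty$, Mori also considers open and half-open intervals, in which the relevant differences are required to be order units. The next result shows that these have no analogue in infinite-dimensional $L^p$-spaces with $p<\infty$. It also settles the case in which exactly one exponent is infinite.

\begin{pro}\label{infinite exponent}
Let $\M$ be infinite-dimensional and let $p<\infty$. Then $L^p(\M)_{sa}$ has no order unit. No interval of the first three types in $L^p(\M)$ is order isomorphic to an interval (closed, open, or half-open) in a von Neumann algebra.
\end{pro}
\begin{proof}
If $g$ were an order unit, then $\iota_g$ would be a linear order isomorphism from $L^\infty(\M_g)_{sa}$ onto $L^p(\M)_{sa}$, contrary to Lemma~\ref{exponents}.

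Every interval in a von Neumann algebra contains a cofinal sequence. After a translation and a change of sign, it is enough to show that neither $L^p(\M)_+$ nor $L^p(\M)_{sa}$ contains one. If $(y_n)$ were such a sequence, then $\sum_n\ep_ny_n^+$ would be an order unit for sufficiently small $\ep_n>0$.
\end{proof}

\begin{theo}
Let $\M$ and $\N$ be nonzero von Neumann algebras and let $0<p,q<\infty$. Let $\f$ be an order isomorphism from an interval $I$ in $L^p(\M)$ onto an interval $I'$ in $L^q(\N)$. Then $I$ and $I'$ are of the same type, and the following hold.
\begin{enumerate}
\item If $I=L^p(\M)_{sa}$, then $\f$ is canonical.
\item If $I=y\pm L^p(\M)_+$, then $\f(y\pm h)=\f(y)\pm\f_0(h)$ for a canonical order isomorphism $\f_0:L^p(\M)_+\to L^q(\N)_+$.
\item If $I=[y,y+g]$ and $I'=[z,z+k]$, then
$$
\f(y+g^{1/2}ag^{1/2})=z+k^{1/2}\psi(a)k^{1/2}
$$
for an order isomorphism $\psi:\E(s(g)\M s(g))\to\E(s(k)\N s(k))$.
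\end{enumerate}
\end{theo}
\begin{proof}
The four types are distinguished by the existence of a least and of a greatest element. Statements (i) and (ii) follow from Theorems~\ref{main sa} and~\ref{main cones}, and (iii) follows from Example~\ref{cones}(i).
\end{proof}

The maps $\psi$ in (iii) are those described in \cite{Mo19}, and (iii) remains true for infinite exponents. By Proposition~\ref{infinite exponent}, every other case involving an infinite exponent concerns two intervals in von Neumann algebras, which is again the setting of \cite{Mo19}.

\end{document}
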